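\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\one}{\mathbf{1}}

\title{Approximate Strong Equilibria and\\ Coalitional No-Regret Dynamics in All Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how much stability against coalitions can be guaranteed in every game. Every finite game with non-negative utilities has a distribution over outcomes at which no coalition of at most $k$ players can raise the utility of all its members by a factor greater than $k^k/(k-1)^{k-1}<ek$. This factor is independent of the number of players and is optimal for every $k$; for pairs it equals $4$. For unrestricted coalitions of $n$ players the optimal factor is $(1+o(1))\,n/\ln n$. Both results follow from an exact characterization of the achievable factors by Shearer's condition for the Lov\'asz local lemma.

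When members of a coalition can share utility, we give coalitional no-regret dynamics that attain the optimal factor in every game and run in polynomial time for fixed $k$. Welfare bounds proved by smoothness arguments with coalitions of size $k$ extend to these dynamics with a loss that depends only on $k$.
\end{abstract}

\section{Introduction}

We study whether the theory of correlated equilibria and no-regret learning has a counterpart for coalitions. For unilateral deviations the theory rests on three facts. Correlated equilibria exist in every finite game. Simple learning rules lead to them. Finally, efficiency bounds proved by smoothness hold at the outcomes of such learning \cite{Roughgarden}.

For joint deviations the first two facts fail. Aumann's strong Nash equilibrium \cite{Aumann} and its correlated versions \cite{MW,RT} require every joint deviation to leave some deviating player no better off, and even the prisoner's dilemma has no such outcome. Bachrach, Syrgkanis, Tardos and Vojnovi\'c \cite{BSTV} supplied an analog of the third fact: their coalitional smoothness condition bounds the inefficiency of strong coarse correlated equilibria. They observed that, since these equilibria need not exist, no algorithm can ensure the absence of coalitional regret in all games. They turned instead to coalitional best responses, for which they proved a welfare guarantee, with a loss of $H_n=\Theta(\log n)$, but no stability guarantee.

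The obstruction concerns exact stability only. Take the prisoner's dilemma in which mutual cooperation pays $2$, mutual defection pays $1$, and a lone defector gets $3$ while the other player gets $0$. If both players toss fair coins, each earns $3/2$. Neither can get more than $2$ alone, and together they cannot both get more than $2$. This outcome is therefore stable up to a factor of $4/3$.

It is much less clear what to expect with many players. Each player then belongs to many potential coalitions, and a coalition may value its deviation only when all the other players, who have coalitions of their own, behave in a particular way. We show that a constant factor nevertheless suffices for coalitions of bounded size, we find the best constant, and we show how to attain it by learning.

\paragraph{Our Results.} Games are finite and utilities are non-negative. Let
\[
\alpha_1=1,\qquad \alpha_k=\frac{k^k}{(k-1)^{k-1}}<ek\quad(k\ge2).
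\]
\begin{itemize}
\item Every game has an $\alpha_k$-approximate strong correlated equilibrium against coalitions of at most $k$ players. No smaller factor works for all games (Corollary~\ref{cor:k}). The case $k=1$ is the existence of correlated equilibria.

\item Against all coalitions, the optimal factor for $n$-player games is $(1+o(1))\,n/\ln n$. For two players it is $4/3$ (Theorem~\ref{thm:n}).

\item More generally, we allow each coalition its own factor and characterize the vectors of factors that can be guaranteed in all games (Theorem~\ref{thm:main}). The condition is that an alternating matching polynomial be non-negative on the fractional matching polytope. The same condition governs games with and without transfers.

\item With transfers inside coalitions, which the dynamics of \cite{BSTV} also assume, we give a learning algorithm under which every coalition of at most $k$ players has vanishing regret up to the optimal factor $\alpha_k$ (Theorem~\ref{thm:learning}). It runs in polynomial time for fixed $k$, and it works even if an adversary changes the game in each round.

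\item In games that are $(\lambda,\mu)$-smooth for coalitions of size $k$, the dynamics achieve a $\lambda/(\alpha_k+\mu)$ fraction of the optimal welfare (Theorem~\ref{thm:welfare}). We apply this to team formation with submodular welfare.
\end{itemize}

Our existence proof without transfers uses a fixed point theorem, and we leave open whether those equilibria can be found in polynomial time. Our welfare bound is meant for small coalitions; for $k=n$ the bound of \cite{BSTV} is stronger. The appendices show that no finite factor is possible in cost-minimization games, and that learning in changing games needs transfers.

\subsection*{Related Work}

Approximate strong equilibria have been studied in particular classes of games, including network design \cite{Albers}, job scheduling \cite{FT} and polymatrix coordination games \cite{RS}. For general games we know of no earlier factor independent of $n$, for any $k\ge2$. Liu, Farina and Ozdaglar \cite{LFO} recently addressed non-existence by minimizing, in a given game, the largest additive average gain of a coalition. They prove hardness results and give an algorithm exponential in the treewidth of the game. We ask instead for the multiplicative guarantee that holds in all games. Ferguson et al.\ \cite{FPPM} extend coalitional smoothness to coalitions of size $k$ in common-interest games, where exact equilibria exist.

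Our notion with transfers is a strategic-form version of the approximate core. For superadditive cooperative games, in which the value of a coalition does not depend on outsiders, the optimal factor is $\Theta(\sqrt n)$ \cite{CoS}. Our results show that externalities raise it to $\Theta(n/\log n)$.

Hart and Schmeidler \cite{HS} proved the existence of correlated equilibria by duality, answering each weighting of deviations with a product of stationary distributions. We follow this plan, and replace the product by a random heap of joint deviations. Heaps are due to Cartier and Foata \cite{CF} and Viennot \cite{Viennot}. Their total weight is finite exactly under Shearer's condition \cite{Shearer,SS}, a fact that also underlies the algorithmic local lemma \cite{KS}. Lemmas~\ref{lem:slack}--\ref{lem:finite} are classical facts from this literature, and Lemma~\ref{lem:gk} is the Gruber--Kunz condition \cite{GK}; we include their short proofs. The constant $4$ for pairs is the one in the Heilmann--Lieb bound on roots of matching polynomials \cite{HL}. Our fixed point step is in the spirit of fractional stable matchings \cite{AF}, and our sampler uses the pyramidal decomposition of heaps, as do Abbes and Jug\'e \cite{AJ}.

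\section{Approximate Strong Equilibria}

In this section we define the solution concepts and characterize the factors for which they always exist. Each player $i\in[n]$ has a finite strategy set $S_i$ and a utility $u_i:S\to\R_+$, where $S=\prod_iS_i$. The social welfare is $SW=\sum_iu_i$ and its maximum is $\opt$. For $D\in\Delta(S)$ we write $u_i(D)$ and $SW(D)$ for expectations. We abbreviate $A\setminus\{i\}$ to $A-i$.

A \emph{coalition} is a non-empty set of players. A \emph{deviation} $\phi$ consists of a coalition $C=C_\phi$ and a map $\phi:S_C\to\Delta(S_C)$. It is \emph{coarse} if the map is constant. We write $\phi D$ for the law of $(\tilde s_C,s_{-C})$ when $s\sim D$ and $\tilde s_C\sim\phi(s_C)$. Let $\beta=(\beta_C)$ assign a non-negative number to each coalition. We write $\beta_\phi$ for $\beta_{C_\phi}$, and $\phi\ni i$ for $i\in C_\phi$.

\begin{defn}[Approximate Strong Correlated Equilibrium]
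A distribution $D$ is a $\beta$-strong correlated equilibrium if for every deviation $\phi$ some player $i\in C_\phi$ has $u_i(D)\ge\beta_\phi\,u_i(\phi D)$.
\end{defn}

For $\beta\equiv1$ this is the notion of Moreno and Wooders \cite{MW}. Allowing only coarse deviations gives strong coarse correlated equilibria. Setting $\beta_C=0$ ignores the coalition $C$.

\begin{defn}[Approximate Stability with Transfers]
A pair $(D,g)$ with $g\in\R_+^n$ and $\sum_ig_i=SW(D)$ is a $\beta$-stable outcome with transfers if every deviation $\phi$ satisfies
$\sum_{i\in C_\phi}g_i\ge\beta_\phi\sum_{i\in C_\phi}u_i(\phi D)$.
\end{defn}

A \emph{matching} is a possibly empty family of pairwise disjoint coalitions. A \emph{fractional matching} is a vector $w=(w_C)\ge0$ with $\sum_{C\ni i}w_C\le1$ for all $i$. For $z=(z_C)\ge0$ and $A\subseteq[n]$ let
\[
Q_A(z)=\sum_M(-1)^{|M|}\prod_{C\in M}z_C,
\]
where $M$ ranges over matchings of coalitions contained in $A$. Put $Q=Q_{[n]}$. We call $\beta$ \emph{feasible} if $Q(\beta w)\ge0$ for every fractional matching $w$, where $(\beta w)_C=\beta_Cw_C$.

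\begin{theorem}\label{thm:main}
If $\beta$ is feasible, then every $n$-player game has a $\beta$-strong correlated equilibrium and a $\beta$-stable outcome with transfers. If $\beta$ is not feasible, then some $n$-player game has neither, even when only coarse deviations are allowed.
\end{theorem}

Grouping matchings by the coalition that covers a player $i\in A$ gives
\begin{equation}\label{eq:rec}
Q_A=Q_{A-i}-\sum_{C:\,i\in C\subseteq A}z_C\,Q_{A\setminus C},\qquad Q_\emptyset=1.
\end{equation}
Call $z$ \emph{admissible} if $Q_A(z)>0$ for all $A$. This is Shearer's condition for the intersection graph of the coalitions. For admissible $z$, equation \eqref{eq:rec} shows that $0<Q_A\le Q_B\le1$ whenever $B\subseteq A$.

\begin{lemma}\label{lem:slack}
If $\beta$ is feasible, $w$ is a fractional matching and $0<\rho<1$, then $\rho\beta w$ is admissible.
\end{lemma}
\begin{proof}
Fix $A$. Form $w'$ by keeping each coordinate $w_C$ with $C\subseteq A$ independently with probability $\rho$, and setting all other coordinates to zero. Since $Q$ is affine in each coordinate, $Q_A(\rho\beta w)=\E\,Q(\beta w')$. The random variable $Q(\beta w')$ is non-negative. It equals $1$ on the event $w'=0$, which has positive probability.
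\end{proof}

\subsection{Histories of Coalitional Moves}

We want a distribution that, for each player, already contains a fixed share of the outcomes to which his coalitions would deviate. Letting one random coalition deviate at each step of a Markov chain may give each player a share of only about $1/n$. We obtain a constant share from the fact that deviations of disjoint coalitions commute.

A \emph{move} $a$ is a deterministic deviation. We regard it as a map $S\to S$ that reads and changes only the strategies of $C_a$. Every deviation $\phi$ is a mixture of moves of $C_\phi$: draw an outcome of $\phi(s_C)$ in advance for each $s_C$.

A \emph{history} is a finite sequence of moves. Two sequences are identified if one is obtained from the other by repeatedly exchanging adjacent moves with disjoint coalitions. Place an entry of the sequence below a later entry if their coalitions intersect, and take the transitive closure. This labeled partial order depends only on the history, and its linear extensions are exactly the sequences that represent the history. Call its maximal entries \emph{top} entries. Two facts follow:
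\begin{itemize}
\item the top entries have pairwise disjoint coalitions;
\item $H'$ has a top entry $a$ if and only if $H'=Ha$ for some history $H$, and then $H$ is unique.
\end{itemize}
Fix any initial profile, and let $s(H)$ be the profile obtained by applying the moves of $H$ in order. This is well defined because moves of disjoint coalitions commute.

For $B\subseteq A\subseteq[n]$, let $\Hs(A,B)$ be the set of histories whose coalitions all lie in $A$ and whose top entries all meet $B$. It contains the empty history. The set $\Hs([n],[n])$ consists of all histories.

\begin{lemma}\label{lem:decomp}
\begin{enumerate}
\item[(i)] Let $B=\{j_1,\dots,j_m\}\subseteq A$ and $A_r=A\setminus\{j_1,\dots,j_{r-1}\}$. Concatenation is a bijection from $\prod_{r=1}^m\Hs(A_r,\{j_r\})$ onto $\Hs(A,B)$.
\item[(ii)] The non-empty histories in $\Hs(A,\{i\})$ are exactly the products $Ha$ with $i\in C_a\subseteq A$ and $H\in\Hs(A,C_a)$. Each arises once.
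\end{enumerate}
\end{lemma}
\begin{proof}
(i) By induction it suffices to treat the product $\Hs(A,\{j\})\times\Hs(A-j,B-j)$, where $j=j_1$. Given $H\in\Hs(A,B)$, let $H_1$ consist of the entries lying at or below an entry that involves $j$, and let $H_2$ be the rest. Then $H=H_1H_2$, and the top entries of $H_1$ involve $j$. The entries of $H_2$ avoid $j$. Its top entries are top in $H$, so they meet $B-j$.

Conversely, take a pair $(H_1,H_2)$ in the product. A top entry of $H_1H_2$ is top in one of the factors, so $H_1H_2\in\Hs(A,B)$. The rule above recovers $H_1$, because $H_2$ avoids $j$ and every entry of $H_1$ lies at or below one that involves $j$.

(ii) Top entries are disjoint, so a non-empty history in $\Hs(A,\{i\})$ has exactly one. The last entry $a$ is the only top entry of $Ha$ if and only if all top entries of $H$ meet $C_a$.
\end{proof}

Give each move a weight $z_a\ge0$. Let $z(H)$ be the product of the weights of the entries of $H$, and let $z_C=\sum_{a:C_a=C}z_a$.

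\begin{lemma}\label{lem:finite}
If $(z_C)$ is admissible, then $\sum_Hz(H)\le1/Q(z)<\infty$.
\end{lemma}
\begin{proof}
Let $Z_t(A,B)$ be the total weight of the histories in $\Hs(A,B)$ with at most $t$ entries. We show by induction on $t$ that $Z_t(A,B)\le Q_{A\setminus B}/Q_A$. For $t=0$ the left side is $1$. For $t\ge1$, Lemma~\ref{lem:decomp}(ii) and \eqref{eq:rec} give
\[
Z_t(A,\{i\})\le1+\sum_{C:\,i\in C\subseteq A}z_C\frac{Q_{A\setminus C}}{Q_A}=\frac{Q_{A-i}}{Q_A}.
\]
For general $B$, Lemma~\ref{lem:decomp}(i) bounds $Z_t(A,B)$ by a telescoping product of these ratios. Now take $A=B=[n]$ and let $t\to\infty$.
\end{proof}

For admissible weights, let $\pi_z$ be the distribution on histories proportional to $z(H)$. It is the steady state of a process of revocable agreements, in which each move $a$ is made at rate $z_a$ and each top entry is undone at rate $1$. We use only the relation $\pi_z(Ha)=z_a\pi_z(H)$. It implies that for every move $a$ and every $F:S\to\R$,
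\begin{equation}\label{eq:key}
\E_{H\sim\pi_z}\bigl[\one\{a\text{ is top in }H\}\,F(s(H))\bigr]=z_a\,\E_{H\sim\pi_z}\bigl[F\bigl(a(s(H))\bigr)\bigr].
\end{equation}
In words, conditioning on $a$ being a top entry has exactly the same effect on the profile as deviating by $a$.

\begin{lemma}\label{lem:absorb}
Let $\beta$ be feasible. Let $\F$ be a finite set of deviations with weights $w_\phi\ge0$ such that $\sum_{\phi\ni i}w_\phi\le1$ for all $i$. Then some $D\in\Delta(S)$ satisfies
\begin{equation}\label{eq:absorb}
u_i(D)\ge\sum_{\phi\ni i}\beta_\phi w_\phi\,u_i(\phi D)\qquad\text{for all }i.
\end{equation}
\end{lemma}
\begin{proof}
Write each $\phi$ as a mixture of moves with probabilities $p_\phi(a)$. For $0<\rho<1$ put $z_a=\rho\sum_\phi\beta_\phi w_\phi p_\phi(a)$. These weights are admissible by Lemma~\ref{lem:slack}. Let $D_\rho$ be the law of $s(H)$ under $\pi_z$. At most one top entry involves $i$, and $u_i\ge0$. Summing \eqref{eq:key} with $F=u_i$ over all $a\ni i$ therefore gives
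\[
u_i(D_\rho)\ge\sum_{a\ni i}z_a\,u_i(aD_\rho)=\rho\sum_{\phi\ni i}\beta_\phi w_\phi\,u_i(\phi D_\rho).
\]
Take a limit point of $D_\rho$ as $\rho\to1$.
\end{proof}

\subsection{Existence of Equilibria}

\begin{proof}[Proof of Theorem~\ref{thm:main}, feasible case]
\emph{Without transfers.} Define
\[
G_\phi(D)=\min_{i\in C_\phi}\bigl(\beta_\phi u_i(\phi D)-u_i(D)\bigr).
\]
We need a $D$ with $G_\phi(D)\le0$ for all $\phi$. Each of these conditions defines a closed subset of the compact set $\Delta(S)$. It therefore suffices to satisfy them for an arbitrary finite set $\F$ of deviations.

Let $W$ be the polytope of weights on $\F$ allowed in Lemma~\ref{lem:absorb}. For $w\in W$, let $\Gamma(w)$ be the set of distributions satisfying \eqref{eq:absorb}. For $D\in\Delta(S)$, let $\Lambda(D)$ be the set of maximizers of $\sum_\phi w_\phi G_\phi(D)$ over $W$. Both correspondences have closed graphs and non-empty convex values. By Kakutani's theorem there is a pair $(w,D)$ with $D\in\Gamma(w)$ and $w\in\Lambda(D)$.

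Suppose that $G_\psi(D)>0$ for some $\psi\in\F$. The unit vector at $\psi$ lies in $W$, so the maximum is positive and some $\phi^*$ has $w_{\phi^*}G_{\phi^*}(D)>0$. Optimality of $w$ has two consequences. First, $w_\phi=0$ whenever $G_\phi(D)<0$. Second, some $i\in C_{\phi^*}$ has $\sum_{\phi\ni i}w_\phi=1$, since otherwise we could increase $w_{\phi^*}$. For this player, \eqref{eq:absorb} gives
\[
u_i(D)\ge\sum_{\phi\ni i}w_\phi\bigl(u_i(D)+G_\phi(D)\bigr)\ge u_i(D)+w_{\phi^*}G_{\phi^*}(D)>u_i(D),
\]
a contradiction.

\emph{With transfers.} The constraints are linear in $(D,g)$, and it suffices to impose them for moves. By the minimax theorem, it is enough to find, for each probability vector $y$ on moves, a pair $(D,g)$ that satisfies the $y$-average of the constraints. Let $L=\max_i\sum_{a\ni i}y_a$. Apply Lemma~\ref{lem:absorb} with $w=y/L$, and give all of $SW(D)$ to a player who attains the maximum. Summing \eqref{eq:absorb} over the players,
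\[
\sum_ay_a\sum_{i\in C_a}g_i=L\cdot SW(D)\ge\sum_ay_a\beta_a\sum_{i\in C_a}u_i(aD).\qedhere
\]
\end{proof}

\subsection{Games with No Approximate Strong Equilibrium}

We now show that the construction above cannot be improved. For a matching $M$, let $M_{-C}$ be the set of its members that are disjoint from $C$.

\begin{lemma}\label{lem:dual}
Let $z\ge0$ satisfy $Q(z)<0$. There are numbers $h(C,R)\ge0$, indexed by a coalition $C$ and a matching $R$ of coalitions disjoint from $C$, such that every matching $M$ satisfies
\begin{equation}\label{eq:dual}
\sum_Cz_C\,h(C,M_{-C})>\sum_{C\in M}h(C,M_{-C}).
\end{equation}
\end{lemma}
\begin{proof}
Consider the zero-sum game with rows $(C,R)$, columns $M$, and payoff
\[
z_C\one\{M_{-C}=R\}-\one\{M=R\cup\{C\}\}
\]
to the row player. If its value is positive, an optimal row strategy is the required $h$. Otherwise there is a random matching $M$ with
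\begin{equation}\label{eq:nu}
\Pr[M=R\cup\{C\}]\ge z_C\Pr[M_{-C}=R]\qquad\text{for all }(C,R).
\end{equation}
We show that this is impossible.

Choose $0<\rho<1$ with $Q(\rho z)<0$. Mark each coalition with probability $\rho$, independently of the other marks and of $M$. Let $E_A$ be the event that no marked member of $M$ is contained in $A$, and let $q_A=\Pr[E_A]$. We have $q_A>0$, since with positive probability nothing is marked.

For $i\in A$, the event $E_{A-i}\setminus E_A$ is the disjoint union, over $C$ with $i\in C\subseteq A$, of the events
\[
\{C\in M\}\cap\{C\text{ is marked}\}\cap E_{A\setminus C}.
\]
The event $E_{A\setminus C}$ depends only on $M_{-C}$ and on the marks of coalitions other than $C$. Hence \eqref{eq:nu} gives
\begin{equation}\label{eq:q}
q_A\le q_{A-i}-\sum_{C:\,i\in C\subseteq A}\rho z_C\,q_{A\setminus C}.
\end{equation}

Write $Q_A$ for $Q_A(\rho z)$. We prove by induction on $|A|$ that $Q_A>0$ and that $q_A/q_{A-i}\le Q_A/Q_{A-i}$ for all $i\in A$. Removing the players of $C-i$ one at a time, the induction hypothesis gives $q_{A\setminus C}/q_{A-i}\ge Q_{A\setminus C}/Q_{A-i}$. By \eqref{eq:q} and \eqref{eq:rec},
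\[
0<\frac{q_A}{q_{A-i}}\le1-\sum_{C:\,i\in C\subseteq A}\rho z_C\frac{Q_{A\setminus C}}{Q_{A-i}}=\frac{Q_A}{Q_{A-i}}.
\]
This completes the induction. For $A=[n]$ it contradicts $Q(\rho z)<0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, infeasible case]
Take a fractional matching $w$ with $Q(\beta w)<0$, and let $h$ be given by Lemma~\ref{lem:dual} for $z=\beta w$. We define a game. Each player names a coalition that contains him and a \emph{beneficiary} in that coalition. A coalition \emph{forms} if all its members name it and agree on the beneficiary. The coalitions that form at a profile $s$ constitute a matching $M(s)$. The beneficiary of each $C\in M(s)$ receives $h(C,M(s)_{-C})$, and all other players receive $0$.

If the members of a coalition $C$ all switch to naming $C$ and $j$, the new matching is $M(s)_{-C}\cup\{C\}$. Player $j$ then receives $h(C,M(s)_{-C})$.

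Fix any $D$ and any $g\ge0$ with $\sum_ig_i=SW(D)$. Put $V_C=\E_{s\sim D}\,h(C,M(s)_{-C})$. Taking expectations in \eqref{eq:dual},
\[
\sum_Cw_C\,\beta_CV_C>SW(D)\ge\sum_Cw_C\sum_{i\in C}g_i.
\]
So some $C$ has $\beta_CV_C>\sum_{i\in C}g_i$. We can therefore choose probabilities $(p_j)_{j\in C}$ with $\beta_CV_Cp_j>g_j$ for all $j\in C$. Let $\phi$ be the coarse deviation in which $C$ forms with beneficiary $j$ with probability $p_j$. Then $\beta_Cu_j(\phi D)>g_j$ for every $j\in C$, so $(D,g)$ is not $\beta$-stable. The choice $g_i=u_i(D)$ shows that $D$ is not a $\beta$-strong equilibrium, even against coarse deviations.
\end{proof}

\section{Small Coalitions vs.\ Arbitrary Coalitions}

In this section we evaluate the condition of Theorem~\ref{thm:main}. We first find all guarantees that depend only on the size of the coalition and hold for any number of players.

\begin{lemma}\label{lem:gk}
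Let $0<\theta\le1$, and suppose that $z\ge0$ satisfies $\sum_{C\ni i}z_C\theta^{1-|C|}\le1-\theta$ for all $i$. Then $Q_A(z)\ge\theta^{|A|}$ for all $A$. In particular, $z$ is admissible.
\end{lemma}
\begin{proof}
We show by induction on $|A|$ that $Q_A\ge\theta Q_{A-i}>0$ for $i\in A$. The induction hypothesis gives $Q_{A\setminus C}\le\theta^{1-|C|}Q_{A-i}$ whenever $i\in C\subseteq A$. Then \eqref{eq:rec} gives $Q_A\ge Q_{A-i}-(1-\theta)Q_{A-i}$.
\end{proof}

\begin{theorem}\label{thm:sizes}
Let $b_1,b_2,\ldots\ge0$. The vector $\beta_C=b_{|C|}$ is feasible for every $n$ if and only if there is a $\theta\in[0,1]$ such that
\[
b_m\le(1-\theta)\,\theta^{m-1}\qquad\text{for all }m\ge1,
\]
where $0^0=1$.
\end{theorem}
\begin{proof}
If some $\theta>0$ works, feasibility follows from Lemma~\ref{lem:gk}. If $\theta=0$ works, then $Q(\beta w)=\prod_i(1-b_1w_{\{i\}})\ge0$.

Suppose now that no $\theta$ works, but that $\beta$ is feasible for every $n$. For $m\ge1$ and $0<\gamma<1$, consider the set of $\theta\in[0,1]$ with
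\begin{equation}\label{eq:gap}
\gamma b_m>(1-\theta)\theta^{m-1}+(1-\gamma).
\end{equation}
These sets are open in $[0,1]$, grow with $\gamma$, and cover $[0,1]$. By compactness there is a single $\gamma<1$ such that every $\theta$ satisfies \eqref{eq:gap} for some $m$. Choose an integer $d$ so that $\rho=d/(d+1)$ has $\rho^2\ge\gamma$.

We build fractional matchings $w^\ell$ on player sets $T_\ell$. Each has a root $r_\ell$ whose coalitions have total weight at most $\rho$. Put
\[
\theta_\ell=\frac{Q_{T_\ell}(\rho\beta w^\ell)}{Q_{T_\ell-r_\ell}(\rho\beta w^\ell)}.
\]
By Lemma~\ref{lem:slack}, $\theta_\ell\in(0,1]$.

Start from a single player and $w^0=0$. Given $T_\ell$, choose $m$ satisfying \eqref{eq:gap} at $\theta_\ell$. Take a new root and $d(m-1)$ disjoint copies of $(T_\ell,w^\ell)$, and divide the roots of the copies into $d$ groups of size $m-1$. Each group together with the new root forms a coalition of weight $1/(d+1)$. If $m=1$ these coalitions coincide, and we add their weights. The result is a fractional matching with total weight $\rho$ at the new root.

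The polynomial $Q$ is multiplicative over the disjoint copies, so \eqref{eq:rec} and \eqref{eq:gap} give
\[
\theta_{\ell+1}=1-\rho^2b_m\theta_\ell^{1-m}<\theta_\ell-(1-\gamma).
\]
Thus $\theta_\ell$ is eventually negative, a contradiction.
\end{proof}

\begin{corollary}\label{cor:k}
For every $k\ge1$, every game has a distribution $D$ such that each deviation $\phi$ of at most $k$ players has a member $i$ with $u_i(\phi D)\le\alpha_k\,u_i(D)$. For every $0<\alpha<\alpha_k$ there is a game in which no distribution has this property with factor $\alpha$, even against coarse deviations of exactly $k$ players. The same threshold holds with transfers.
\end{corollary}
\begin{proof}
The function $(1-\theta)\theta^{k-1}$ attains its maximum $1/\alpha_k$ at $\theta=1-1/k$. At this $\theta$ we have $(1-\theta)\theta^{m-1}\ge1/\alpha_k$ for all $m\le k$. Theorems~\ref{thm:sizes} and~\ref{thm:main} give existence. For the converse, apply them with $b_k=1/\alpha$ and $b_m=0$ for $m\ne k$.
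\end{proof}

When the number of players is fixed and all coalitions may deviate, we can do better than $\alpha_n$. Let $\beta_n^*$ be the largest $b$ for which the constant vector $\beta\equiv b$ is feasible. By Theorem~\ref{thm:main}, $1/\beta_n^*$ is the optimal factor for $n$-player games.

\begin{theorem}\label{thm:n}
We have $\beta_2^*=3/4$. For all sufficiently large $n$,
\[
\frac{\ln n-4\ln\ln n-1}{n}\le\beta_n^*\le\frac{\ln n+1}{n}.
\]
\end{theorem}
\begin{proof}
Let $n\ge2$ and $0<t<1$, and suppose that $b>t+(1-t)^n$. Give weight $t/b$ to each singleton and weight $1-t/b$ to $[n]$. Then $Q(bw)=(1-t)^n-(b-t)<0$. Hence $\beta_n^*\le t+(1-t)^n$. The choice $t=(\ln n)/n$ gives the stated upper bound, and $t=1/2$ gives $\beta_2^*\le3/4$.

For $n=2$ and $z=\frac34w$, put $p=z_{\{1,2\}}$. Then
\[
Q(z)=(1-z_{\{1\}})(1-z_{\{2\}})-p\ge(\tfrac14+p)^2-p=(p-\tfrac14)^2\ge0,
\]
so $\beta_2^*=3/4$.

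For the lower bound let $n$ be large, and put
\[
\ell=\ln n,\qquad x=\frac{\ell-4\ln\ell}{n},\qquad\theta=1-x,\qquad m=\lfloor n/\ell^2\rfloor,\qquad b=x\theta^m.
\]
Then $b\ge x(1-mx)\ge x-1/n$, so it suffices to show that $b$ is feasible. Let $w$ be a fractional matching and $z=bw$. Obtain $z'$ from $z$ by setting to zero the weights of coalitions with more than $m$ players. Lemma~\ref{lem:gk} applies to $z'$ and gives
\[
Q_A(z')\ge\theta^n=(1+o(1))\,\ell^4/n\qquad\text{for all }A.
\]
The removed coalitions have total $z$-weight at most $bn/m\le(1+o(1))\,\ell^3/n$, which is less than $\theta^n$. Restore them one at a time. Restoring $C$ leaves $Q_A$ unchanged if $C\not\subseteq A$, and otherwise lowers it by $z_CQ_{A\setminus C}$. While the current vector is admissible, this loss is at most $z_C$. The vector therefore stays admissible throughout, and $Q(z)>0$.
\end{proof}

\section{Coalitional No-Regret Dynamics}

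In this section we show that the factor $\alpha_k$ can be attained by repeated play when coalitions can share utility. Fix $k\ge2$ and $\theta=1-1/k$. Let $\A$ be the set of constant moves of at most $k$ players; such a move sets the strategies of a coalition $C$ to a fixed $s_C$. Their number is $N\le(1+\sum_i|S_i|)^k$. For $a\in\A$ put
\[
\beta_a=(1-\theta)\theta^{|C_a|-1}\ge1/\alpha_k.
\]

In round $t$ the utilities are $u_i^t:S\to[0,1]$. They may depend on earlier rounds, but not on the randomness of round $t$. The players choose a profile $s^t$, and after transfers player $i$ holds $g_i^t\ge0$, where $\sum_ig_i^t=\sum_iu_i^t(s^t)$. The members of $C_a$ then observe the value $v_a^t(s^t)=\sum_{i\in C_a}u_i^t(a(s^t))$ that the move $a$ would have earned them. The \emph{regret} of $a$ after $T$ rounds is
\[
R_a^T=\sum_{t=1}^Tr_a^t,\qquad r_a^t=\beta_a\,v_a^t(s^t)-\sum_{i\in C_a}g_i^t.
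\]

The dynamics combine exponential weights \cite{CBL} with a random history. Given a parameter $\eta>0$, round $t$ has three steps.
\begin{enumerate}
\item Put $y_a=\exp(\eta R_a^{t-1})$ and $L_i=\sum_{a\ni i}y_a$. For each $a\in\A$, let $j(a)$ be a member of $C_a$ with the largest $L_i$, and put $w_a=y_a/L_{j(a)}$.
\item Draw a history $H\sim\pi_z$ with $z_a=\beta_aw_a$, and play $s^t=s(H)$.
\item For each top entry $a$ of $H$, the members of $C_a$ pass their utilities to $j(a)$. There are no other transfers.
\end{enumerate}
Since $\sum_{a\ni i}w_a\le\sum_{a\ni i}y_a/L_i=1$, the weights $z$ are admissible by Lemma~\ref{lem:gk}. Transfers occur only within disjoint groups of at most $k$ players that are playing a joint move. The second step requires communication among the players. It can be carried out exactly by a recursive procedure, given in Appendix~\ref{app:sampler}.

\begin{lemma}\label{lem:sampler}
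The distribution in step 2 can be sampled exactly using, in expectation, at most $4n^2$ recursive calls, each of which draws at most one move.
\end{lemma}

\begin{theorem}\label{thm:learning}
Let $0<\delta<1$, $T\ge\ln(N/\delta)$ and $\eta=k^{-2}\sqrt{\ln(N/\delta)/T}$. With probability at least $1-\delta$, every $a\in\A$ satisfies
\[
\frac1T\sum_{t=1}^T\sum_{i\in C_a}g_i^t\ \ge\ \frac1{\alpha_k}\cdot\frac1T\sum_{t=1}^Tv_a^t(s^t)-\varepsilon,
\qquad\text{where }\varepsilon=2k^2\sqrt{\frac{\ln(N/\delta)}{T}}.
\]
Each round takes an expected number of arithmetic operations and utility evaluations that is polynomial in $n$ and $N$. For $0<\alpha<\alpha_k$, no dynamics achieve this guarantee with $\alpha$ in place of $\alpha_k$ and $\varepsilon\to0$ in all games, even if the game is fixed.
\end{theorem}
\begin{proof}
Condition on the rounds before $t$ and on the utilities $u^t$. By step 3,
\[
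\sum_ay_a\sum_{i\in C_a}g_i^t=\sum_iL_i\,g_i^t\ge\sum_aL_{j(a)}\one\{a\text{ is top in }H\}\sum_{i\in C_a}u_i^t(s^t).
\]
By \eqref{eq:key}, the expectation of the right side is
\[
\sum_aL_{j(a)}z_a\,\E\,v_a^t(s^t)=\sum_ay_a\beta_a\,\E\,v_a^t(s^t).
\]
Hence $\E\sum_ay_ar_a^t\le0$.

Each $g_i^t$ is at most $k$, so $|r_a^t|\le k^2$ and $|\eta r_a^t|\le1$. Let $\Psi_t=\sum_a\exp(\eta R_a^t)$. The inequality $e^x\le1+x+x^2$ for $|x|\le1$ shows that the conditional expectation of $\Psi_t$ is at most $(1+\eta^2k^4)\Psi_{t-1}$. Therefore $\E\,\Psi_T\le Ne^{\eta^2k^4T}=N^2/\delta$. By Markov's inequality, $\Psi_T\le(N/\delta)^2$ with probability at least $1-\delta$. On this event every $a$ has $R_a^T\le2\ln(N/\delta)/\eta=\varepsilon T$. The guarantee follows because $\beta_a\ge1/\alpha_k$. The running time follows from Lemma~\ref{lem:sampler}.

For the last claim, take the game of Corollary~\ref{cor:k} for $\alpha$, with utilities scaled into $[0,1]$. Suppose that for every $\varepsilon>0$ some run satisfied the guarantee with factor $\alpha$. The empirical distributions and average payoffs of these runs would have a limit point $(D,g)$. This pair would be stable with factor $\alpha$ against all constant moves of $k$ players, and hence against their mixtures, contradicting the corollary.
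\end{proof}

\subsection{Efficiency of the Dynamics}

We return to the question of social welfare studied in \cite{BSTV}. The game is now fixed, so we drop the superscript from $v_a$.

\begin{defn}[Smoothness for Coalitions of Size $k$]\label{def:smooth}
For $\lambda,\mu\ge0$, a game is $(\lambda,\mu)$-smooth for coalitions of size $k$ if there are weights $x_a\ge0$ on $\A$, with $\sum_{a\ni i}x_a\le1$ for all $i$, such that
\[
\sum_ax_av_a(s)\ge\lambda\cdot\opt-\mu\cdot SW(s)\qquad\text{for all }s\in S.
\]
\end{defn}

Roughgarden's smoothness \cite{Roughgarden} implies this condition with singleton coalitions. The coalitional smoothness of \cite{BSTV} implies it with $k=n$. Indeed, as shown there, averaging that condition over all orders of the players puts weight $(|C|-1)!\,(n-|C|)!/n!$ on the move of $C$ to its target strategies, and these weights sum to $1$ at each player.

\begin{theorem}\label{thm:welfare}
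Suppose that a game with utilities in $[0,1]$ is $(\lambda,\mu)$-smooth for coalitions of size $k$. On the event of Theorem~\ref{thm:learning},
\[
\frac1T\sum_{t=1}^TSW(s^t)\ge\frac{\lambda}{\alpha_k+\mu}\,\opt-n\varepsilon.
\]
\end{theorem}
\begin{proof}
Let $\overline{SW}$ be the left side. Multiply the guarantee for $a$ by $x_a$ and sum over $a$. Since $g_i^t\ge0$, the left sides sum to at most $\overline{SW}$. Also $\sum_ax_a\le n$. Thus
\[
\overline{SW}\ge\frac1{\alpha_k}\bigl(\lambda\cdot\opt-\mu\,\overline{SW}\bigr)-n\varepsilon,
\]
and rearranging gives the claim.
\end{proof}

As an application, consider a version of Vetta's valid utility games \cite{Vetta} in which projects are carried out by teams. Each project $p$ needs a given team $T_p$ of at most $k$ players. Each player names one project whose team contains him, or names none. A project is realized if its whole team names it. Let $X(s)$ be the set of realized projects. The welfare is $f(X(s))$, where $f$ is monotone and submodular with $f(\emptyset)=0$. The team of a realized project $p$ receives in total at least $f(X(s))-f(X(s)-p)$. Nash equilibria of these games can have zero welfare, since no player can start a joint project alone.

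\begin{corollary}
In such a game, with utilities scaled into $[0,1]$, the average welfare of the dynamics is at least $\opt/(\alpha_k+1)-n\varepsilon$ with probability at least $1-\delta$.
\end{corollary}
\begin{proof}
Let $X^*$ be the set of projects realized at an optimum; their teams are disjoint. For each $p\in X^*$, put weight $1$ on the move in which $T_p$ names $p$. Fix $s$ and let $X=X(s)$. After this move the realized set is $X'\cup\{p\}$ for some $X'\subseteq X-p$. By submodularity and monotonicity, the team then receives at least $f(X\cup\{p\})-f(X)$. The sum of these quantities over $p\in X^*$ is at least $f(X\cup X^*)-f(X)\ge\opt-SW(s)$. So the game is $(1,1)$-smooth for coalitions of size $k$, and Theorem~\ref{thm:welfare} applies.
\end{proof}

These games include $k$-set packing, which for large $k$ cannot be approximated within a factor $o(k)$ in polynomial time unless $\mathrm{NP}\subseteq\mathrm{BPP}$ \cite{LST}. Under this assumption, no polynomial-time dynamics can improve the guarantee by more than a constant factor.

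\appendix

\section{Cost-Minimization Games}

The restriction to utility maximization is necessary.

\begin{proposition}
For every $\alpha\ge1$ there is a three-player game with positive costs $c_i$ in which every distribution $D$ admits a coarse deviation $\phi$ of a pair with $c_i(D)>\alpha\,c_i(\phi D)$ for both members.
\end{proposition}
\begin{proof}
Fix $K>3\alpha$ and index the players modulo $3$. Each player names another, and two players who name each other are paired. Player $i$ pays $1$ if paired with $i+1$, pays $K$ if paired with $i-1$, and pays $K^2$ if alone. Suppose that $D$ admits no such deviation.

Someone is alone in every profile, so by symmetry we may assume that player $3$ is alone with probability at least $1/3$. Then $c_3(D)>\alpha K$. The deviation that pairs $2$ with $3$ forces $c_2(D)\le\alpha$, and the one that pairs $3$ with $1$ forces $c_1(D)\le\alpha K$. The first bound implies that $2$ is paired with $3$ with probability at least $1-\alpha/K>2/3$. The second implies that $1$ is alone with probability at most $\alpha/K<1/3$. But $1$ is alone whenever $2$ is paired with $3$.
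\end{proof}

\section{Learning without Transfers}

Theorem~\ref{thm:learning} allows the game to change over time. Without transfers, no constant factor is possible in that setting.

\begin{proposition}
For every integer $d\ge2$ and every even $T$ there is a random sequence of $T$ games on $d+d^2$ players with the following property. Under any online algorithm without transfers, with probability at least $1/2$, there are two players who each earn at most $T/d$ in total and who would each have earned $T/2$ by a fixed joint move.
\end{proposition}
\begin{proof}
There are $d$ firms and $d^2$ workers. Each player names a player on the other side, and two players who name each other are paired. Choose a worker $j$ uniformly at random. In each of the first $T/2$ rounds, every paired worker earns $1$. In each of the remaining rounds, the firm paired with $j$, if any, earns $1$. All other utilities are zero.

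The workers earn at most $dT/2$ in total, and their earnings are independent of the choice of $j$. So $j$ earns at most $T/(2d)$ in expectation, and at most $T/d$ with probability at least $1/2$. The firms earn at most $T/2$ in total, so some firm earns at most $T/(2d)$. By always naming each other, this firm and $j$ would each have earned $T/2$.
\end{proof}

\section{Omitted Proofs}\label{app:sampler}

\begin{proof}[Proof of Lemma~\ref{lem:sampler}]
For $i\in A\subseteq[n]$, define the procedure $\textsc{Draw}(A,i)$ as follows.
\begin{enumerate}
\item With probability $\theta$, return the empty history. With probability $(1-\theta)w_a$, select the move $a$, for each $a\ni i$. With the remaining probability, fail.
\item If $C_a\not\subseteq A$, fail. Otherwise list $C_a=\{j_1,\dots,j_m\}$ in a fixed order with $j_1=i$, and put $A_r=A\setminus\{j_1,\dots,j_{r-1}\}$.
\item Independently compute $H_r=\textsc{Draw}(A_r,j_r)$ for $r=1,\dots,m$. Fail if any of these calls fails. Otherwise return $H_1\cdots H_m\,a$.
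\end{enumerate}

We first bound the expected number of calls. Let $\tau_q$ be its maximum over $|A|\le q$, so that $\tau_0=0$. A call selects a move with probability at most $1-\theta=1/k$. It then makes at most one call with the same arguments and at most $k-1$ calls with smaller sets. The chain of calls with the same arguments thus has expected length at most $1/\theta\le2$, and it selects in expectation at most $(1-\theta)/\theta=1/(k-1)$ moves. Hence $\tau_q\le2+\tau_{q-1}$, and $\tau_n\le2n$.

By Lemma~\ref{lem:decomp}, every returned history lies in $\Hs(A,\{i\})$, and each history in this set has exactly one decomposition of the form used above. We claim that each such $H$ is returned with probability $\theta z(H)$. This holds for the empty history. By induction on the number of entries, $H=H_1\cdots H_m\,a$ is returned with probability
\[
(1-\theta)w_a\prod_{r=1}^m\theta z(H_r)=\theta\,\beta_aw_a\prod_{r=1}^mz(H_r)=\theta z(H).
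\]
In particular, the procedure succeeds with probability at least $\theta\ge1/2$. Repeating it until it succeeds yields a history in $\Hs(A,\{i\})$ with probability proportional to its weight. By Wald's identity, this takes at most $4n$ calls in expectation.

Do this independently for $(A,i)=(\{i,\dots,n\},i)$, for $i=1,\dots,n$, and concatenate the results. By Lemma~\ref{lem:decomp}(i), the concatenation has law $\pi_z$.
\end{proof}

\end{document}
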